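# The Gaussian broadcast channel with feedback: capacity within a universal constant, and the suboptimality of linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-receiver Gaussian broadcast channel with independent noises, private messages and noiseless feedback. We prove an outer bound that, unlike earlier ones, stays bounded as $K\to\infty$. It determines the sum capacity within two bits for every $K$, every power and all noise variances. For equal variances it determines the sum capacity within one bit, and the whole capacity region within a constant factor in power. For equal variances we also prove that linear feedback codes fail to achieve the sum capacity for every $K\ge2$ and every power, and that feedback lowers the minimum energy per bit below $-1.59$ dB.

## 1. Introduction

Li and Elia [1] construct Gaussian feedback codes from the Youla parameter of a linear stabilizing controller. This continues a program of Elia [2], who applied linear control to both single-user and broadcast channels.

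For one receiver and a rational noise spectrum, the program is now complete. Kim's capacity formula [3] reduces to a finite convex program [4], and Fay and Sabag [5] recently completed the proof that a Schalkwijk–Kailath scheme achieves it.

For the broadcast channel, two basic questions have remained open: how much can feedback gain, and are linear codes optimal? We answer the first up to a universal constant, and the second in the negative.

### Model

Receiver $k\in\{1,\dots,K\}$ observes
$$Y_{k,t}=X_t+Z_{k,t},$$
where the $Z_{k,t}\sim N(0,N_k)$ are independent. It must decode a message $W_k$ of rate $R_k$ with vanishing error probability. The messages $W=(W_1,\dots,W_K)$ are independent and uniform. The input $X_t$ is any function of $W$ and all earlier outputs, subject to $\frac1n\sum_t\mathbb EX_t^2\le P$.

The set of achievable rate vectors $\mathbf R$ is taken to be closed. We write $R=\sum_kR_k$, $C_\Sigma(P)$ for the sum capacity, and $P^*(\mathbf R)$ for the least power at which $\mathbf R$ is achievable. Logarithms are natural.

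### Best previous results

**Achievability.** Ozarow and Leung [6] showed that feedback enlarges the capacity region. Their code was extended by Kramer [7] and improved by Elia [2] and by Ardestanizadeh, Minero and Franceschetti [8]. For $N_k\equiv1$, the best known sum rate is that of the LQG code of [8]. It is the solution $R=C_{\rm lin}(P)$ of
$$P=\frac{4\sinh^2R}{K(1-e^{-2R/K})}.\tag{1}$$
In [8] this is written as $R=\frac12\log(1+P\phi)$, where $(1+P\phi)^{K-1}=(1+P\phi(1-\phi/K))^K$.

Belhadj Amor, Steinberg and Wigger [9], using [10], proved that $C_{\rm lin}$ is the largest sum rate of any *linear-feedback code*. In such a code, the input is an arbitrary function of the messages plus a linear function of past outputs. Whether $C_\Sigma=C_{\rm lin}$ is posed as an open question in [8] and [9]. General nonlinear schemes [11, 12] were not known to exceed $C_{\rm lin}$.

**Converses.** The known outer bounds are the cut-set bound $\frac12\log(1+\sum_kP/N_k)$ and the bound of [6], which makes the channel physically degraded by giving receiver $k$ the outputs $Y_1,\dots,Y_k$. The cut-set bound is asymptotically tight as $P\to\infty$ for two receivers [13], and for a fixed number of equal-noise receivers [8].

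At fixed $P$, however, both bounds allow a sum rate of $(\frac12-o(1))\log K$, while $C_{\rm lin}$ stays bounded. To our knowledge, it was not even known whether $C_\Sigma$ is bounded in $K$.

### New results

Put
$$\Lambda(\mathbf R)=\sum_k\frac{1-e^{-2R_k}}{N_k}.$$

**Theorem 1 (outer bound).** Every achievable $\mathbf R$ satisfies, for every $\nu>0$,
$$\sum_{k=1}^K\Big[R_k-\tfrac12\log\Big(1+\frac{\nu}{N_k}\big(1-e^{-2R_k}\big)\Big)\Big]_+\le\tfrac12\log\Big(1+\frac P\nu\Big).\tag{2}$$
Consequently,
$$P\,\Lambda(\mathbf R)\ge\max\{\sinh^2R,\ e^{2R-1}-1\}.\tag{3}$$

**Theorem 2 (capacity up to universal constants).**

(a) Order the signal-to-noise ratios $\gamma_k=P/N_k$ so that $\gamma_1\ge\dots\ge\gamma_K$. Let $m=\min\{K,\lceil\log(1+\gamma_1)\rceil\}$ and $\Gamma=\gamma_1+\dots+\gamma_m$. Then
$$\tfrac12\log(1+\Gamma/2)\le C_\Sigma(P)\le\tfrac12\log(3+8\Gamma).$$
The two sides differ by less than two bits.

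(b) If $N_k\equiv1$, then $C_\Sigma(P)<C_{\rm lin}(P)+\log2$ and $C_\Sigma(P)\le C_{\rm lin}(4P)$.

(c) If $N_k\equiv1$, then for every $\mathbf R\ne0$,
$$\frac{\sinh^2R}{\Lambda(\mathbf R)}\le P^*(\mathbf R)\le15\,\frac{\sinh^2R}{\Lambda(\mathbf R)}.$$

Part (a) says that, up to a constant, feedback is worth as much as full cooperation among the $\log(1+\gamma_1)$ strongest receivers. In particular, for unit noises, $\sup_KC_\Sigma(P)=\frac12\log(P\log P)+O(1)$ as $P\to\infty$.

**Theorem 3 (linear codes are not optimal).** Let $N_k\equiv1$ and $K\ge2$.

(a) $C_\Sigma(P)>C_{\rm lin}(P)$ for every $P>0$.

(b) Let $\rho_K=\lim_{P\to0}C_\Sigma(P)/(P/2)$. Then $1.03<\rho_K\le4$, and $\rho_K>1.19$ for large $K$.

The minimum energy per bit is $E_b/N_0=(\log 2)/\rho_K$. Without feedback, or with linear feedback, it is $\log2$, that is, $-1.59$ dB.

The converse also covers the colored noise of [1], giving $K$-receiver counterparts of the factor-two and half-bit bounds in [14].

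**Corollary 4.** Let the $K$ noises be independent copies of a stationary Gaussian process satisfying the Paley–Wiener condition. Let $C_0(P)$ be the single-user capacity without feedback. Then, for every $K$,
$$C_\Sigma(P)\le\min\Big\{4C_0(P),\ \ C_0(P)+\tfrac12\log\big(2e(1+2C_0(P))\big)\Big\}.$$

By Theorem 2(a), the second bound is tight up to an additive constant for white noise and large $K$.

We do not determine the exact capacity, which remains open even for $K=2$.

## 2. The outer bound

We introduce a fictitious receiver whose output is not fed back. We then replace a real receiver's outputs by the fictitious ones, one time step at a time. The cost of a replacement is controlled by how much the future fictitious outputs reveal about the noise sample being replaced. Because the noises are independent, these costs, summed over all receivers, fit within the capacity of a single channel.

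Auxiliary receivers are a familiar converse tool [15], and the replacement is in the spirit of Lindeberg's method. The coupling below is a conditional form of the information-constrained transport of Bai, Wu and Özgür [16].

We use Talagrand's inequality [17] in the following form. If $G$ is standard normal, $s>0$, and $Z\sim\mu$ is a nondecreasing function of $G$, then
$$\mathbb E(Z-sG)^2\le2s^2D\big(\mu\,\|\,N(0,s^2)\big).$$

For $\eta>0$, define
$$\psi_\eta(d)=\big[d-\tfrac12\log(1+\eta(1-e^{-2d}))\big]_+\quad(d\ge0),\qquad\psi_\eta(d)=0\quad(d<0).$$
The subtracted term is concave, nondecreasing and zero at $0$. Hence $\psi_\eta$ is convex, nondecreasing and 1-Lipschitz on $\mathbb R$.

**Lemma 5 (replacement).** Let $T$ be a random vector, and let $W,X,B$ be functions of $T$, with $W$ finite-valued and $X$ real. Let $Z\sim N(0,1)$ satisfy $I(Z;T)=\delta<\infty$, and let $U\sim N(0,\eta)$ be independent of $T$. Then
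$$d:=H(W\mid B,X+U)-H(W\mid B,X+Z)$$
satisfies $\psi_\eta(d)\le\delta$.

*Proof.* The number $d$ depends only on the laws of $(T,U)$ and $(T,Z)$. We may therefore choose any coupling that preserves these two laws.

Since $\delta<\infty$, the conditional law of $Z$ given $T$ almost surely has a density. Put $G=\Phi^{-1}(F_{Z|T}(Z))$, where $\Phi$ and $F_{Z|T}$ are the standard normal and conditional distribution functions. Then $G$ is standard normal and independent of $T$. Given $T$, the variable $Z$ is a nondecreasing function of $G$.

Apply Talagrand's inequality conditionally on $T$, with $s=e^{-\delta}$, and average:
$$1+s^2-2s\,\mathbb E[ZG]\le2s^2\Big(\delta+\log s+\frac1{2s^2}-\frac12\Big)=1-s^2.$$
Thus $\mathbb E[ZG]\ge s$.

For $0\le r<1$, take $U=\sqrt\eta\,(rG+\sqrt{1-r^2}\,G')$, with $G'$ a fresh standard normal. This $U$ is independent of $T$, and
$$\mathbb E[ZU]\ge rs\sqrt\eta,\qquad I(Z;U\mid T)=-\tfrac12\log(1-r^2).$$
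Therefore
$$\begin{aligned}
d&\le I(W;Z-U\mid B,X+U)\le I(T,U;Z-U)\\
&=h(Z-U)-h(Z\mid T,U)\le\frac12\log\frac{1+\eta-2rs\sqrt\eta}{s^2(1-r^2)}.
\end{aligned}$$

We may assume $a:=e^{2d}>1$. If $as>\sqrt\eta$, the choice $r=\sqrt\eta/(as)$ gives
$$as^2+\eta/a\le1+\eta.$$
If $as\le\sqrt\eta$, the same inequality holds, because $x\mapsto xs^2+\eta/x$ decreases on $[1,a]$ and is at most $1+\eta$ at $x=1$. Rearranging gives $e^{2(d-\delta)}\le1+\eta(1-e^{-2d})$, which is the claim. ∎

**Proof of Theorem 1.** Fix a code of length $n$. Let $V_t=X_t+U_t$, where the $U_t\sim N(0,\nu)$ are independent of each other and of the messages and channel noises. Write $Z_t=(Z_{1,t},\dots,Z_{K,t})$, and put
$$T_t=(W,Z^{t-1},V_{t+1}^n),\qquad\delta_{k,t}=I(Z_{k,t};T_t).$$

The components of $Z_t$ are independent, and $Z_t$ is independent of $(W,Z^{t-1})$. Hence
$$\sum_k\delta_{k,t}\le I(Z_t;T_t)\le I(Z_t;V^n\mid W,Z^{t-1}).$$
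Similarly, $\sum_kI(W_k;V^n)\le I(W;V^n)$. The chain rule gives
$$\sum_k\Big(I(W_k;V^n)+\sum_t\delta_{k,t}\Big)\le I(W,Z^n;V^n)=I(X^n;V^n)<\infty.\tag{4}$$

Fix $k$. The variables $W_k$, $X_t$ and $B=(Y_k^{t-1},V_{t+1}^n)$ are functions of $T_t$. Since $V$ is not fed back, $U_t$ is independent of $T_t$. After scaling by $N_k^{-1/2}$, Lemma 5 gives $\psi_{\nu/N_k}(d_{k,t})\le\delta_{k,t}$, where
$$d_{k,t}=H(W_k\mid Y_k^{t-1},V_t^n)-H(W_k\mid Y_k^t,V_{t+1}^n).$$
These differences telescope:
$$\sum_td_{k,t}=I(W_k;Y_k^n)-I(W_k;V^n).$$
By the Lipschitz property and Jensen's inequality,
$$\psi_{\nu/N_k}\Big(\tfrac1nI(W_k;Y_k^n)\Big)\le\tfrac1nI(W_k;V^n)+\tfrac1n\sum_t\delta_{k,t}.$$
Summing over $k$ and using (4),
$$\sum_k\psi_{\nu/N_k}\Big(\tfrac1nI(W_k;Y_k^n)\Big)\le\tfrac1nI(X^n;V^n).\tag{5}$$
The right side is at most $\frac12\log(1+P/\nu)$. Fano's inequality now yields (2).

For (3), assume $\mathbf R\ne0$. Dropping the positive parts in (2) and using $\log(1+y)\le y$ gives $e^{2R}\le(1+P/\nu)e^{\nu\Lambda}$. With $\nu=x/\Lambda$, this reads
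$$P\Lambda\ge x(e^{2R-x}-1)\qquad(x>0).$$
The choice $x=1$ gives one bound. For $x=(1-e^{-2R})/2$ we have $e^{-x}\ge1-x=x+e^{-2R}$, so $P\Lambda\ge x^2e^{2R}=\sinh^2R$. ∎

**Proof of Corollary 4.** Multiply inputs and outputs by the inverse of the lower-triangular Cholesky factor of the noise covariance. The noises become white with unit variance. The transformed input at time $t$ is still a function of the messages and earlier noises, so (5) applies.

The right side of (5) is asymptotically at most $C_0(P/\nu)$, and $\psi_\nu(d)\ge(1-\nu)d$ for $d\ge0$. Hence
$$C_\Sigma(P)\le\frac{C_0(P/\nu)}{1-\nu}\qquad(0<\nu<1).$$
Taking $\nu=\frac12$ gives $C_\Sigma(P)\le2C_0(2P)\le4C_0(P)$.

For the second bound, put $x=1+2C_0(P)\ge1$ and $\nu=1/(1+x)$. The water-filling formula gives $C_0(P/\nu)\le C_0(P)+\frac12\log(1/\nu)$. Therefore
$$2C_\Sigma(P)\le(1+1/x)\big(x-1+\log(1+x)\big)\le x+\log x+\log2.\qquad∎$$

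## 3. Coding tools

We pair real channel uses and rescale. This gives a complex channel with noises $\mathcal{CN}(0,N_k)$ and power $P$, on which the real rate $R_k$ corresponds to $2R_k$ nats per use. Time now starts at $0$, and all signals vanish at negative times. Through feedback, the transmitter knows all past noises.

### Multicasting auxiliary variables

An *inner scheme* of length $n$ has independent finite-valued messages $W_k$. At time $t$, the transmitter:

1. computes a state $S_t$ from what it knows;
2. draws an auxiliary variable $A_t$ from a prescribed conditional law given $S_t$;
3. chooses $X_t$, which may depend on $A_t$.

Write $X,Y_k,A$ for the resulting vectors. The next lemma delivers $A$ to all receivers. Sending compressed update information in a later block follows [11].

**Lemma 6.** Let $F$ be a Gaussian vector in $\mathbb C^n$, independent of the inner scheme. Suppose $r_k\ge0$ and
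$$\sum_tI(S_t;A_t)+\sum_kr_k<\min_kI(F;F+Y_k).$$
Then the rates $\frac1n\big(I(W_k;Y_k,A)+r_k\big)$ per complex use are achievable with power $\frac1n\mathbb E(\|X\|^2+\|F\|^2)$. If there are no auxiliaries, the conclusion also holds with $F=0$ and $r_k=0$.

*Proof.* We temporarily allow randomness shared by all terminals. The strong functional representation lemma [18] states that if $I(S;A)<\infty$, then $A$ can be realized as a function of $S$ and a variable $\Omega$ independent of $S$, with
$$H(A\mid\Omega)\le I(S;A)+\log(1+I(S;A))+O(1).$$

Interleave $\mu$ independent copies of the inner scheme. At each time $t$, apply this result to the vector of $\mu$ states, with fresh shared randomness. The joint law of the copies is unchanged, and the total entropy overhead is $O(n\log\mu)$. Replace the scheme and $F$ by their $\mu$-fold copies, and $r_k$ by $\mu r_k$, with $\mu$ large. We may then assume that $A$ is discrete given the shared randomness $\Omega$, and that
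$$H(A\mid\Omega)+\sum_kr_k<\min_kI(F;F+Y_k).$$

Now transmit in stages. Each stage consists of many independent repetitions of this scheme and uses fresh random codebooks. Across repetitions, the symbols $W_k$ form a codeword from an i.i.d. codebook of rate just below $I(W_k;Y_k,A)$.

To the input of each stage, add a second codeword, drawn with i.i.d. symbols distributed as $F$. It carries extra messages of rates $r_k$ and an almost lossless description of the previous stage's auxiliaries. The transmitter subtracts this codeword from its feedback, so the inner scheme is unaffected.

Over the code ensemble, the added codeword sees the memoryless channel $F\mapsto F+Y_k$. Every receiver can therefore decode and subtract it. One stage later, receiver $k$ holds $(Y_k,A)$ and decodes its own codeword. A final stage delivers the last auxiliaries, at a relative cost that vanishes as the number of stages grows.

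Finally, suppose the ensemble has mean power at most $P$ and mean error $\varepsilon$. Some realization of the codebooks and shared randomness satisfies
$$\text{power}+\text{error}/\sqrt\varepsilon\le P+\sqrt\varepsilon.$$
Fix that realization. A vanishing fraction of idle uses removes the excess power. ∎

Suppose $F$ has independent $\mathcal{CN}(0,p)$ coordinates along orthonormal vectors $e_1,\dots,e_J$ and no other component. Gaussian noise is the worst additive noise for a Gaussian input. Together with Jensen's inequality, this gives
$$I(F;F+Y_k)\ge J\log(1+p/\bar v_k),\qquad\bar v_k=\frac1J\sum_j\mathbb E|\langle Y_k,e_j\rangle|^2.\tag{6}$$
Taking $F$ white in Lemma 6 gives the usual superposition bound. For $N_k\equiv1$ and $\mathbf R'\le\mathbf R$ coordinatewise,
$$1+P^*(\mathbf R)\le\big(1+P^*(\mathbf R')\big)e^{2(R-R')}.\tag{7}$$

### Interpolation codes

For a sequence $(x_t)$, write $x(z)=\sum_{t\ge0}x_tz^t$.

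**Lemma 7.** Let $\mathcal E_1,\dots,\mathcal E_K$ be disjoint finite subsets of $\{0<|z|<1\}$. Suppose the transmitter generates inputs $\tilde X_t$ and auxiliaries $A_t$ as above, without using the messages. Assume that they have bounded second moments and that
$$\tilde X(\alpha)+Z_k(\alpha)=A(\alpha)\qquad(\alpha\in\mathcal E_k).\tag{8}$$
Then adding bounded message-dependent terms to a fixed number of initial inputs gives inner schemes with
$$\liminf_{n\to\infty}\tfrac1nI(W_k;Y_k,A)\ge\sum_{\alpha\in\mathcal E_k}\log|\alpha|^{-2}.$$

*Proof.* Let $W_k=(\theta_\alpha)_{\alpha\in\mathcal E_k}$, where the $\theta_\alpha$ are independent and uniform on square grids of spacing $n|\alpha|^n$ in the unit square. Let $\pi$ be the Lagrange polynomial with $\pi(\alpha)=\theta_\alpha$ at all the points. Its coefficients $\pi_t$ are bounded. Send $X_t=\tilde X_t+\pi_t$.

If the scheme ran forever, (8) would give $Y_k(\alpha)-A(\alpha)=\theta_\alpha$. Truncating this series after $n$ terms causes a root-mean-square error $O(|\alpha|^n)$. By Chebyshev's inequality, $\theta_\alpha$ is recovered with error probability $O(n^{-2})$. Fano's inequality finishes the proof. ∎

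With $A=0$ and $\tilde X(z)=\sum_kQ_k(z)Z_k(z)$, condition (8) is an interpolation condition on strictly causal Youla parameters $Q_k$. This is the multiuser form of the construction in [1, 2].

Fix $L>0$, put $\beta=e^{-L/2}$, and partition the $M$ roots of $\alpha^M=\beta$ into sets $\mathcal E_k$ of sizes $p_kM$. In Lemma 7, user $k$ then gets $p_kL$ nats per complex use. Define
$$D_t=\sum_{k=1}^K\sum_{i=1}^Mc_{k,i}Z_{k,t-i},\qquad c_{k,i}=\frac1M\sum_{\alpha\in\mathcal E_k}\alpha^{-i}.$$
For two roots $\alpha,\alpha'$, we have $\frac1M\sum_{i=1}^M(\alpha/\alpha')^i=\mathbf 1\{\alpha=\alpha'\}$. Hence
$$D(\alpha)=Z_k(\alpha)\qquad(\alpha\in\mathcal E_k).\tag{9}$$

**Lemma 8.** Let $\mathbf R\ne0$, $L=2R$ and $p_k=R_k/R$. Then
$$P^*(\mathbf R)\le(e^L-1)\sum_kN_k\Big(p_k^2+p_k(1-p_k)\frac{1-e^{-L}}L\Big).\tag{10}$$

*Proof.* By closure, we may assume the $p_k$ are rational. Take $A=0$ and
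$$\tilde X(z)=-\frac{1-\beta^2}{1-\beta z^M}\,D(z).$$
Then (9) implies (8). The response to $Z_k$ at lag $i+jM$ is $-(1-\beta^2)\beta^jc_{k,i}$. So the power is at most $(1-\beta^2)\sum_kN_k\sum_i|c_{k,i}|^2$.

Choose the partition uniformly at random with the prescribed sizes. We always have $|c_{k,M}|^2=p_k^2e^L$. For $1\le i<M$, the numbers $\alpha^{-i}$ sum to zero over all roots. The variance formula for sampling without replacement therefore gives
$$\mathbb E|c_{k,i}|^2=e^{Li/M}\,\frac{p_k(1-p_k)}{M-1}.$$
Some partition does at least as well as the average. Apply Lemmas 7 and 6, and let $M\to\infty$. ∎

## 4. Proof of Theorem 2

**(a), lower bound.** Take $L=\log(1+\Gamma/2)$, with $p_k=\gamma_k/\Gamma$ for $k\le m$ and $p_k=0$ otherwise. Since $N_kp_k=P/\Gamma$ for $k\le m$, (10) gives
$$P^*\le\frac P2\Big(1+\frac{m-1}L\Big).$$
This is at most $P$ if $L\ge m-1$. Otherwise $L<m-1<\log(1+\gamma_1)$, and serving receiver 1 alone achieves rate $L/2$.

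**(a), upper bound.** Let $\mathbf R$ be achievable, and put $L=2R$ and $h_k=1-e^{-2R_k}$. Then $0\le h_k\le1$ and $\sum_kh_k\le L$. By (3),
$$e^{L-1}\le1+\sum_k\gamma_kh_k.$$
If $m=K$, the sum is at most $\Gamma$.

Otherwise $\gamma_1\le e^m-1$, so $e^{L-1}\le1+L(e^m-1)$. This inequality fails at $L=2.9m$. For $m=1$, the left side exceeds $6.6$ and the right side is below $6$. For $m\ge2$, it fails because $e^{1.9m-1}>2.9m$. Achievable vectors can be scaled down, so $L<2.9m$. Hence
$$\sum_k\gamma_kh_k\le\sum_{k\le m}(\gamma_k-\gamma_m)+\gamma_mL\le\Gamma+1.9\,m\gamma_m\le2.9\,\Gamma.$$
In both cases, $e^L\le e(1+2.9\Gamma)\le3+8\Gamma$.

**(b).** Let $\Lambda_K(L)=K(1-e^{-L/K})$. Concavity gives $\Lambda(\mathbf R)\le\Lambda_K(2R)$. The right side of (1) equals $(1-e^{-2R})\frac1K\sum_{i=1}^Ke^{2Ri/K}$, so it increases with $R$. Comparing (3) with (1) now gives $C_\Sigma(P)\le C_{\rm lin}(4P)$.

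Next let $L=2C_{\rm lin}(P)$ and $u=e^{-L}$, so that $P\Lambda_K(L)=(1-u)^2/u$. Suppose the sum rate $(L+\log4)/2$ were achievable. By concavity,
$$\Lambda_K(L+\log4)\le\Big(1+\frac{\log4}L\Big)\Lambda_K(L).$$
The second bound in (3) then rearranges to
$$\frac4e-1\le(1-u)\Big(\frac{1-u}L\log4-u\Big).$$

Put $v=\sqrt u$. The two-interval trapezoid rule for a convex function gives
$$\frac{1-u}L=\int_0^1u^x\,dx\le\frac{(1+v)^2}4.$$
Using $\log4<1.4$ and $ab\le\frac12(a/2+b)^2$, we obtain
$$\begin{aligned}
\frac4e-1&\le(1-v^2)\big(0.35(1+v)^2-v^2\big)\\
&\le\tfrac12\big(0.85+0.7v-1.15v^2\big)^2\le\tfrac12\big(\tfrac{22}{23}\big)^2<0.46.
\end{aligned}$$
This contradicts $4/e-1>0.47$.

**(c).** The lower bound is (3). For the upper bound, let $R_k'=\min\{R_k,\frac12\}$, $L'=2R'$, $L=2R$ and $\Delta=L-L'$. Then $L'\ge\Lambda(\mathbf R)$. The fractions $p_k=R_k'/R'$ satisfy
$$\sum_kp_k^2\le\max_kp_k\le\min\{1,1/L'\}\le1.6\,\frac{1-e^{-L'}}{L'}.$$
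By (10), $L'P^*(\mathbf R')\le2.6\,e^{L'}(1-e^{-L'})^2$. Now apply (7), together with $L'e^{-L'}\le1-e^{-L'}$:
$$\begin{aligned}
L'P^*(\mathbf R)&\le2.6\,e^L(1-e^{-L'})^2+L'e^{-L'}e^L(1-e^{-\Delta})\\
&\le3.6\,e^L(1-e^{-L})^2=14.4\sinh^2R.\qquad∎
\end{aligned}$$

## 5. Proof of Theorem 3

The idea is to quantize part of the controller's state and multicast it digitally, rather than cancel it by analog transmission. The optimal linear code leaves valleys in the receivers' output spectra. We show that multicasting in those valleys costs less power than it saves.

### A hybrid code

Take $N_k\equiv1$, $M=K$ and $\mathcal E_k=\{\alpha_k\}$, where the $\alpha_k$ are the roots of $\alpha^K=\beta=e^{-L/2}$. Put
$$q=e^{L/K},\qquad\sigma^2=\frac1K\sum_{i=1}^Kq^i,\qquad\phi=\frac{e^L}{\sigma^2}=\Big(\frac1K\sum_{i=0}^{K-1}q^{-i}\Big)^{-1}.$$
Then $1<\phi<K$, and the arithmetic–geometric mean inequality gives $\phi\le q^{(K-1)/2}$.

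By orthogonality of Fourier vectors, the variables $\sum_k\alpha_k^{-i}Z_{k,t}$ are independent over pairs $(i,t)$ with $1\le i\le K$. So the $D_t$ are independent. Their variance is at most $\sigma^2$, with equality for $t\ge K$.

Choose $\lambda\in(\beta^2,1]$, and set $g=1-\beta^2/\lambda$ and $\Sigma=\sigma^2/g$. With fresh independent $\xi_t\sim\mathcal{CN}(0,\lambda(1-\lambda)\Sigma)$, define
$$S_t=\frac\beta\lambda\tilde S_{t-K}+D_t,\qquad\tilde S_t=\lambda S_t+\xi_t,\qquad A_t=S_t-\tilde S_t,\qquad\tilde X_t=-g\tilde S_t.\tag{11}$$
By induction, $\mathbb E|S_t|^2\le\Sigma$ and $\mathbb E|\tilde S_t|^2\le\lambda\Sigma$. Since $A_t=(1-\lambda)S_t-\xi_t$, it follows that
$$\mathbb E|\tilde X_t|^2\le(\lambda-\beta^2)\sigma^2,\qquad I(S_t;A_t)\le\log(1/\lambda).\tag{12}$$

Evaluate the first equation of (11) at $z=\alpha_k$ and use (9). This gives
$$S(\alpha_k)=(1-g)\tilde S(\alpha_k)+Z_k(\alpha_k),$$
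which is exactly (8). By Lemma 7, the scheme carries a total of $L$ nats per complex use, provided that $A$ is multicast.

At $\lambda=1$ we have $A=0$ and power $(1-\beta^2)\sigma^2$. This is the optimal linear performance (1), with $R=L/2$.

### Part (a)

Let $L=2C_{\rm lin}(P)$. Then
$$P=(1-\beta^2)\sigma^2,\qquad P\phi=e^L-1,\qquad\sigma^2=P+1/\phi.$$

*Step 1: the output covariances at $\lambda=1$.* In steady state,
$$S_t=\sum_{j\ge0}\beta^jD_{t-jK},\qquad Y_{k,t}=-(1-\beta^2)S_t+Z_{k,t}.$$
We have $\mathbb E[D_{t+K}\overline{Z_{k,t}}]=1/(K\beta)$, and no other $D_{t+jK}$ involves $Z_{k,t}$. Thus, for every receiver $k$, $\mathbb E|Y_{k,t}|^2=1+P$ and
$$\mathbb E\big[Y_{k,t+jK}\overline{Y_{k,t}}\big]=\kappa\beta^j\quad(j\ge1),\qquad\kappa=P-\frac{e^L-1}K=\frac{q^{K-1}-1}\phi.$$
Consider the alternating sum
$$\ell^{-1/2}\sum_{j=0}^{\ell-1}(-1)^jY_{k,t+jK}.\tag{13}$$
As $\ell\to\infty$, its steady-state variance tends to
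$$v=1+P-\frac{2\kappa\beta}{1+\beta}.$$

*Step 2: $v<\sigma^2$.* Since $\beta=q^{-K/2}$,
$$\phi(\sigma^2-v)=f(q)-(\phi-1),\qquad f(q)=\frac{2(q^{K-1}-1)}{q^{K/2}+1}.$$
If $q\le4$, put $y=q^{(K-1)/2}$. Then
$$f(q)\ge\frac{2(y^2-1)}{2y+1}>y-1\ge\phi-1.$$
If $q\ge4$, note that $f(q)=2(q^{K/2-1}-q^{-K/2})/(1+q^{-K/2})$ is increasing. Hence
$$f(q)\ge f(4)>2^{K-1}-1\ge K-1>\phi-1.$$

*Step 3: the power saving.* Fix $v'\in(v,\sigma^2)$. Then fix $\ell$ so that (13) has steady-state variance below $v'$.

For general $\lambda$, the state obeys the stable recursion
$$S_t=\beta S_{t-K}+(\beta/\lambda)\xi_{t-K}+D_t.$$
All steady-state covariances are therefore continuous in $\lambda$. So the variance of (13) remains below $v'$, for every $k$, when $\lambda$ is close to $1$. The start-up transient and the message terms of Lemma 7 do not affect limiting time averages.

Let $\lambda<1$ be close to $1$, and let $n$ be a large multiple of $K\ell$. Split $\{0,\dots,n-1\}$ into $n/\ell$ progressions of length $\ell$ and step $K$. The corresponding vectors in (13) are orthonormal. Give $F$ variance $p=v'(\lambda^{-\ell}-1)$ along each of them. By (6),
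$$I(F;F+Y_k)>\frac n\ell\log(1+p/v')=n\log(1/\lambda)\qquad\text{for every }k.$$

By (12) and Lemma 6, the sum rate $C_{\rm lin}(P)$ is achievable with power
$$P(\lambda)=(\lambda-\beta^2)\sigma^2+\frac{v'}\ell(\lambda^{-\ell}-1).$$
This function equals $P$ at $\lambda=1$, where its derivative is $\sigma^2-v'>0$. So $P(\lambda)<P$ for $\lambda$ slightly below $1$. Spending the saved power through (7) gives
$$C_\Sigma(P)\ge C_{\rm lin}(P)+\frac12\log\frac{1+P}{1+P(\lambda)}>C_{\rm lin}(P).\qquad∎$$

### Part (b)

Time sharing makes $C_\Sigma$ concave, so $\rho_K$ exists and equals $\sup_{P>0}2C_\Sigma(P)/P$. Equation (1) gives $C_{\rm lin}(P)\le P/2$. Theorem 2(b) then gives $\rho_K\le4$.

For the lower bound, use (11) with $\lambda=1/\sigma^2$. This lies in $(\beta^2,1)$ because $1<\sigma^2<e^L$. Append $\tau n$ idle uses to the inner scheme, and let $F$ be white on those uses. Any energy above $\tau n(\lambda^{-1/\tau}-1)$ then suffices in Lemma 6. As $\tau\to\infty$, this tends to $n\log(1/\lambda)$.

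The total energy per $L$ nats therefore approaches
$$(\lambda-\beta^2)\sigma^2+\log(1/\lambda)=L-\Big(\log\phi-1+\frac1\phi\Big).$$
The expression in parentheses is positive because $\phi>1$. Hence
$$\rho_K\ge\frac L{L-(\log\phi-1+1/\phi)}>1.$$

For $K=2$ and $L=3$, we have $\phi=2/(1+e^{-3/2})$, and the bound exceeds $1.035$. Since receivers can be ignored, $\rho_K$ is nondecreasing in $K$. For $L=4$ and $K\to\infty$, we have $\phi\to4/(1-e^{-4})$, and the bound tends to a value above $1.193$. ∎
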